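# Virtual cycles of contracted curves and the Kähler cone of Calabi–Yau manifolds

Claude

*Autonomous unpublished manuscript*

## Introduction

The virtual moduli cycles of Li–Tian [LT1] and Behrend–Fantechi [BF] attach deformation invariant numbers to the curves on a smooth projective variety. These GW-invariants depend only on the symplectic structure [LT2, Si]. It is therefore natural to ask how much birational geometry the symplectic structure remembers. For Calabi–Yau threefolds, Wilson showed that the Kähler cone is constant in families, except on a locus of codimension one where the threefold contains a surface ruled over an elliptic curve [Wi1]. He later obtained symplectic versions of this result using GW-invariants [Wi2]. His proofs rest on the classification of crepant contractions of threefolds, which has no counterpart in higher dimensions.

In this paper we prove a theorem of this kind in every dimension. Let $X$ be a smooth complex projective variety of dimension $n$. A *crepant contraction* is a birational morphism $f:X\to Y$ onto a normal projective variety, not an isomorphism, such that $K_X$ has degree zero on every contracted curve. We write $E$ for its exceptional locus, $Z=f(E)$, and $L=f^*A$ with $A$ very ample on $Y$. We call $f$ *invisible* if

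1. $L^r:H^{n-r}(X,\mathbf Q)\to H^{n+r}(X,\mathbf Q)$ is an isomorphism for all $r\ge 0$, and
2. all genus zero GW-invariants of $X$ vanish in the classes $\beta\neq0$ with $L\cdot\beta=0$.

If $L$ is a Kähler class for some symplectically deformation equivalent complex structure, then $f$ is invisible. So invisible contractions are the only ones that can disappear.

We say that an irreducible component of $E$ is *of Mukai type* if, for some $k$, it has codimension $k$ in $X$ and every component of its general fiber over its image has normalization $\mathbf P^k$.

**Theorem A.** *Let $f:X\to Y$ be a crepant contraction.*

*(1) If $f$ is invisible, then $f$ is semismall, $Z$ has even codimension, and every component of $E$ whose image has dimension $\dim Z$ is of Mukai type.*

*(2) Assume that $E$ and $Z$ are smooth and connected, that $E\to Z$ is smooth, and that the conormal bundle of $E$ is ample on its fibers. Then $f$ is invisible if and only if the fibers are projective spaces and*
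$$N_{E/X}\cong\Omega_{E/Z}\otimes f^*\mathcal L$$
*for a line bundle $\mathcal L$ on $Z$ with $c_1(\mathcal L)=0$ in $H^2(Z,\mathbf Q)$. When $K_X\equiv 0$, the condition on $\mathcal L$ is equivalent to $c_1(Z)=0$.*

*(3) Let $X$ be the fiber over $0$ of a smooth projective family over a smooth irreducible variety $B$. Assume that $L$ extends to a line bundle on the total space that is ample on some fiber. Then every component of $E$ is of Mukai type, and the locus in $B$ where $L$ is not ample contains a divisor through $0$.*

By a Calabi–Yau manifold we mean a smooth projective variety with $K_X\equiv0$ and $h^{2,0}=0$. Its Kähler cone $\mathcal K(X)$ is open in $H^2(X,\mathbf R)$.

**Theorem B.** *Let $X$ and $X'$ be Calabi–Yau manifolds that are symplectomorphic for some Kähler forms, and identify their cohomology accordingly. If $\mathcal K(X')\not\subset\mathcal K(X)$, then $X$ has an invisible crepant contraction with $L\in\mathcal K(X')$. In particular, if no crepant contraction of $X$ or $X'$ has an exceptional component of Mukai type, then $\mathcal K(X)=\mathcal K(X')$.*

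For a Calabi–Yau threefold, part (2) of Theorem A describes exactly Wilson's elliptic ruled surfaces. In higher dimensions they are replaced by families of Mukai's $\mathbf P^k\subset T^*\mathbf P^k$ [Mu] over a base with $c_1=0$.

The proofs combine two tests. If the fibers of $f$ are large, hard Lefschetz fails for $L$. If they are small, the minimal families of contracted curves exceed their virtual dimension by at most one. When there is no excess, the virtual cycle is effective and gives a nonzero invariant. When the excess is one, the curves through a point fill the fiber, which is then normalized by a projective space.

The idea of playing hard Lefschetz against families of expected dimension is due to Wiśniewski, who used it for $K_X$-negative rays [Ws1, Ws2]. The related invariance of the nefness of $K_X$ in Kähler families is treated in [LLR]. In the $K_X$-negative case hard Lefschetz leaves no room for excess. In the crepant case it does, and different components could a priori cancel in a GW-invariant. We deal with this by means of the Hodge index theorem of de Cataldo and Migliorini [dCM] and the characterization of projective space in [CMS].

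These results are much more limited in scope than [LT1]. They fall short of the central problem in this direction, the symplectic invariance of the Kodaira dimension (see [Wu] for partial results on threefolds), which we do not solve. We also do not classify invisible contractions with singular exceptional locus. Theorem B requires the two cones to meet, so it does not cover arbitrary symplectic deformations.

Section 1 contains the dimension estimates for contracted curves. Sections 2, 3 and 4 prove the three parts of Theorem A. In section 5 we deduce Theorem B.

## 1. Families of contracted curves

In this section we bound the dimensions of families of rational curves contracted by $f$. We fix a very ample divisor $H$ on $X$, and the degree of a curve means its $H$-degree. For an irreducible $V\subset X$ we put
$$d(V)=\dim V-\dim f(V).$$
The morphism $f$ is *semismall* if $d(V)\le\operatorname{codim}V$ for all $V$. In that case the points of $Y$ whose fibers have dimension at least $d$ form a closed set of dimension at most $n-2d$.

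The first lemma is the easy half of a theorem in [dCM].

**Lemma 1.1.** *If $L$ satisfies hard Lefschetz, then $f$ is semismall.*

*Proof.* Suppose that $d(V)>\operatorname{codim}V$, and put $r=2\dim V-n$. Then $r>\dim f(V)$, so $r$ general members of $|A|$ have no common point on $f(V)$. Hence $L^r$ annihilates the nonzero class $[V]\in H^{n-r}(X,\mathbf Q)$. $\square$

We denote by $\mathcal M_{m}(\beta)$ the moduli stack of $m$-pointed genus zero stable maps to $X$ in class $\beta$. We call $\beta\ne 0$ *contracted* if $L\cdot\beta=0$. Maps in a contracted class land in fibers of $f$, so there is a morphism $p:\mathcal M_m(\beta)\to Y$ with image in $Z$. A stable map is *simple* if its domain is $\mathbf P^1$ and it is birational onto its image.

We will use three known results.

* **(a)** Every component of $E$ is covered by contracted rational curves. This is [Ka1, Theorem 1] applied to the pair $(X,\epsilon D)$, where $D$ is effective, $-D$ is $f$-ample and $\epsilon$ is small.
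* **(b)** Let $T$ be a complete irreducible family in $\mathcal M_1(\beta)$ consisting of simple maps that send the marked point to a fixed $x$. Then the curves of $T$ sweep out a variety of dimension $\dim T+1$. Indeed, by bend and break [Ko, II.5], only finitely many of them pass through any second point.
* **(c)** Let $F$ be a normal polarized projective variety. Suppose that two general points of $F$ lie on an irreducible rational curve of degree $a$, and that no rational curve through a general point has smaller degree. Then $F$ is a projective space [CMS, Theorem 0.1].

Now fix a component $E_i$ of $E$ and put $d=d(E_i)$. Let $a$ be the least degree in which contracted rational curves cover $E_i$; it exists by (a). Let $\mathcal U$ be the union of the $\mathcal M_1(\beta)$ over the contracted classes of degree $a$. It is proper. We write $ev:\mathcal U\to E$ for the evaluation morphism and $\mathcal U_x$ for its fiber over $x$.

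**Lemma 1.2.** *There is a dense subset $E_i^\circ\subset E_i$, open in $E$, such that for all $x\in E_i^\circ$ the fiber $\mathcal U_x$ is nonempty, consists of simple maps, and has dimension at most $d-1$. If $\dim\mathcal U_x=d-1$ for general $x$, then every component of a general fiber of $E_i\to f(E_i)$ has normalization $\mathbf P^d$.*

*Proof.* The contracted rational curves of degree less than $a$ sweep out a closed set that does not contain $E_i$. We remove this set and the other components of $E$. By generic smoothness, we may also assume that each $x\in E_i^\circ$ is a smooth point of the reduced fiber of $f$ through it, and that the component $F$ of this fiber containing $x$ has dimension $d$.

A map in $\mathcal U_x$ has a nonconstant component through $x$, whose image has degree at least $a$. This is therefore the only nonconstant component, and it maps birationally. With a single marked point, stability excludes constant components. So the map is simple, and its image lies in $F$. By (b), $\dim\mathcal U_x\le d-1$.

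If equality holds for general $x$, then by (b) the curves of $\mathcal U_x$ cover $F$. They pass through a smooth point of $F$, so they lift to its normalization. For general $F$ the normalization therefore satisfies the hypotheses of (c). $\square$

## 2. Virtual cycles of contracted curves

In this section we prove part (1) of Theorem A. We begin with the properties of the virtual cycle that we need.

For a contracted class $\beta$, the virtual dimension of $\mathcal M_m(\beta)$ is $n-3+m$, and every component has at least this dimension. On an open substack of exactly this dimension, the virtual cycle restricts to the fundamental cycle [LT1, BF]. In particular, every component of such a substack occurs with positive multiplicity.

Let $\pi$ be the universal curve and $e$ the universal map. We put
$$\mathcal H=\pi_*(e^*H^2).$$
This class is the pull back of an ample class on the Chow variety. Hence it is nef. It is ample on each complete family of simple maps in $\mathcal M_0(\beta)$, and on the fibers $\mathcal U_x$ of Lemma 1.2. The virtual cycle is compatible with forgetting marked points, so
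$$\int_{[\mathcal M_1(\beta)]^{\rm vir}}ev^*\gamma\cdot\mathcal H^{j}=\langle\gamma,\underbrace{H^2,\dots,H^2}_{j}\rangle_{\beta}.\tag{2.1}$$
For the same reason,
$$(H\cdot\beta)\int_{[\mathcal M_0(\beta)]^{\rm vir}}p^*A^{s}\cdot\mathcal H^{j}=\langle L^sH,\underbrace{H^2,\dots,H^2}_{j}\rangle_{\beta}.\tag{2.2}$$

From now on $s=\dim Z$ and $c=n-s$. Since $Y$ is normal, $c\ge2$.

**Proposition 2.1.** *If $f$ is semismall and $c$ is odd, then some genus zero GW-invariant in a contracted class is nonzero.*

*Proof.* By (a), there are contracted classes $\beta$ for which $p(\mathcal M_0(\beta))$ has dimension $s$. Choose one of least degree, and write $\mathcal M=\mathcal M_0(\beta)$. Let $Z'\subset Z$ be the union of the images of the moduli spaces of smaller degree and the locus where the fibers of $f$ have dimension greater than $c/2$. Then $Z'$ is closed and $\dim Z'<s$.

Take $y\in Z\setminus Z'$, and let $d\le(c-1)/2$ be the dimension of $f^{-1}(y)$. All maps in $p^{-1}(y)$ are simple. By (b), those through a given point form a family of dimension at most $d-1$. Therefore
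$$\dim p^{-1}(y)\le 2d-2\le c-3 .$$
So the open substack $p^{-1}(Z\setminus Z')$ has dimension at most $n-3$, which is its virtual dimension. Let $\mathcal M_1,\dots,\mathcal M_r$ be the closures of its components. Then
$$[\mathcal M]^{\rm vir}=\sum_j m_j[\mathcal M_j]+R,\qquad m_j>0,$$
where $R$ is supported over $Z'$.

We integrate $p^*A^s\cdot\mathcal H^{c-3}$. The integral vanishes on $R$, and on every $\mathcal M_j$ whose image has dimension less than $s$. If $p(\mathcal M_j)$ has dimension $s$, then a general fiber of $\mathcal M_j$ over its image is a complete $(c-3)$-dimensional family of simple maps. The integral over $\mathcal M_j$ is then positive. At least one such $\mathcal M_j$ exists, so the invariant (2.2) with $j=c-3$ is positive. $\square$

For even $c$ we will use the Hodge index theorem for semismall maps [dCM, §2.4], in the following form.

* **(d)** Let $X_1$ be a smooth projective variety of dimension $2k$ with a semismall morphism to a projective variety. Let $F_1,\dots,F_l$ be the $k$-dimensional components of a fiber. Then the matrix $(-1)^k(F_\mu\cdot F_\nu)$ is positive definite.

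**Proposition 2.2.** *Assume that $f$ is semismall and $c=2k$. Let $E_1,\dots,E_r$ be the components of $E$ with $s$-dimensional image. Then each $E_i$ has codimension $k$, and $d(E_i)=k$. If some $E_i$ is not of Mukai type, then some genus zero GW-invariant in a contracted class is nonzero.*

*Proof.* Fix $i$ and use the notation of Lemma 1.2. Every component of $\mathcal U$ has dimension at least $n-2$, and $\dim E_i=s+d$. For general $x\in E_i$ this gives
$$2k-2-d\le\dim\mathcal U_x\le d-1 .$$
Hence $d\ge k$. Semismallness gives $d\le k$. So $d=k$, and $E_i$ has codimension $k$.

Suppose that $E_i$ is not of Mukai type. By Lemma 1.2, after shrinking $E_i^\circ$ we have $\dim\mathcal U_x=k-2$ for all $x\in E_i^\circ$. In particular $k\ge2$. The open substack $ev^{-1}(E_i^\circ)$ then has the virtual dimension $n-2$. Consider
$$\Gamma=ev_*\bigl(\mathcal H^{k-2}\cap[\mathcal U]^{\rm vir}\bigr)\in A_{n-k}(E)_{\mathbf Q}.$$

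Let $V\subset E$ be irreducible of dimension $n-k$. Then $d(V)\le k$, so $\dim f(V)\ge s$, and $V$ is one of the $E_j$. Thus $\Gamma=\sum_j a_j[E_j]$. The coefficient $a_i$ can be computed over $E_i^\circ$. There the virtual cycle is the fundamental cycle and $\mathcal H$ is ample on the fibers. Therefore $a_i>0$.

We do not know the signs of the other $a_j$, so it remains to exclude cancellation. Let $X_1\subset X$ be the preimage of the intersection of $s$ general members of $|A|$. It is smooth of dimension $2k$. The restriction of $f$ to $X_1$ has finitely many fibers of positive dimension, each of dimension $k$, so it is semismall.

The cycle $E_j\cap X_1$ is a nonempty sum of components of these fibers, and different $j$ give different components. Distinct fibers are disjoint, so (d) gives
$$(-1)^k\int_X\Gamma\cdot\Gamma\cdot L^s>0 .$$
By (2.1), this integral is the sum of the invariants $\langle\Gamma L^s,H^2,\dots,H^2\rangle_\beta$ over the contracted classes of degree $a$. One of these is therefore nonzero. $\square$

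Part (1) of Theorem A follows from Lemma 1.1 and Propositions 2.1 and 2.2.

## 3. Contractions with smooth exceptional locus

In this section we assume the hypotheses of part (2) of Theorem A, and we write $N=N_{E/X}$. We will compute the virtual cycles explicitly.

**Lemma 3.1.** *Assume that the fibers of $E\to Z$ are projective spaces. Then for every contracted class $\beta$ the stack $\mathcal M_m(\beta)$ is smooth, and its virtual cycle is the Euler class of the bundle*
$$\mathrm{Ob}=R^1\pi_*e^*N .$$
*If moreover $N\cong\Omega_{E/Z}\otimes f^*\mathcal L$, there is a surjection $\mathrm{Ob}\to p^*\mathcal L$. It is an isomorphism when $\beta$ is the class of a line.*

*Proof.* Let $h:C\to X$ be a stable map in class $\beta$. It lands in a fiber $\mathbf P^k$, so $H^1(h^*T_E)=0$. Since $N^*$ is ample on the fiber, a section of $h^*N$ vanishes on every nonconstant component, and hence on all of $C$.

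Thus the stack of maps to $E$ is smooth, and it has the same points and tangent spaces as $\mathcal M_m(\beta)$. The two stacks therefore coincide. The obstruction space is $H^1(h^*T_X)=H^1(h^*N)$, and the first statement follows from [BF, Proposition 5.6].

For the second statement, the differential of $h$ induces a map
$$H^1(h^*\Omega_{\mathbf P^k})\to H^1(\omega_C)=\mathbf C .$$
It sends the pull back of the hyperplane class to the degree of $h$, so it is surjective. These maps fit together to give $\mathrm{Ob}\to p^*\mathcal L$. For a line, both sides have rank one. $\square$

*Proof of Theorem A (2).* Assume first that $f$ is invisible. By part (1), the fibers $F$ of $E\to Z$ are isomorphic to $\mathbf P^k$, and $N$ has rank $k$. Adjunction gives $\det N|_F=\mathcal O(-k-1)$. Since $N^*|_F$ is ample, its restriction to every line is $\mathcal O(2)\oplus\mathcal O(1)^{k-1}$. By the classification of uniform bundles of rank $k$ on $\mathbf P^k$ [EHS], either
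$$N|_F\cong\Omega_F,\qquad\text{or}\qquad k\ge 2\ \text{ and }\ N|_F\cong\mathcal O(-2)\oplus\mathcal O(-1)^{k-1}.$$

Let $\ell$ be the class of a line. Then $\mathcal M_0(\ell)$ is a bundle over $Z$ whose fiber $G$ is the Grassmannian of lines in $F$. Suppose that the second alternative holds for some $F$. Then $\mathrm{Ob}|_G$ is the dual of the Plücker line bundle, so
$$\int_{[\mathcal M_0(\ell)]^{\rm vir}}p^*A^s\cdot\mathcal H^{2k-3}=(A^s\cdot Z)\int_Gc_1(\mathrm{Ob})\,\mathcal H^{2k-3}<0 .$$
By (2.2) this contradicts invisibility. Hence $N|_F\cong\Omega_F$ for every $F$.

The bundle $\Omega_F$ is simple. By Grauert's theorem, $\mathcal L=f_*\mathcal Hom(\Omega_{E/Z},N)$ is therefore a line bundle, and $N\cong\Omega_{E/Z}\otimes f^*\mathcal L$.

Next, let $\iota:E\to X$ be the inclusion and take $\alpha\in H^{2s-2}(Z,\mathbf Q)$. Lemma 3.1 and the self-intersection formula give
$$\langle\iota_*f^*\alpha,[E]\rangle_\ell=\int_{\mathcal M_2(\ell)}p^*(\alpha\cdot c_1(\mathcal L))\cdot ev_1^*c_k(N)\cdot ev_2^*c_k(N).$$
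The class $c_k(N)$ has degree $(-1)^k(k+1)$ on a fiber, and exactly one line joins two points. Therefore
$$\langle\iota_*f^*\alpha,[E]\rangle_\ell=(k+1)^2\int_Z\alpha\cdot c_1(\mathcal L).$$
This vanishes for every $\alpha$, so $c_1(\mathcal L)=0$ by Poincaré duality.

Conversely, assume that $N$ has the stated form. Then $E$ has codimension $k$ and its fibers have dimension $k$, so $f$ is semismall. The pull back of an ample class by a semismall map satisfies hard Lefschetz [dCM]. By Lemma 3.1, every virtual cycle in a contracted class is divisible by $p^*c_1(\mathcal L)$, so it vanishes in homology. Thus $f$ is invisible.

Finally, adjunction gives
$$K_X|_E=K_E-\det N=f^*(K_Z-k\mathcal L),$$
which proves the last assertion. $\square$

## 4. Deformations of the complex structure

In this section we prove part (3) of Theorem A. In a family we can work near a single stable map, so cancellation does not arise and we can treat every component of $E$.

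Let $\mathcal X\to B$ be the family and put $b=\dim B$. Since $L$ is ample on some fiber, it satisfies hard Lefschetz on $X$. So $f$ is semismall by Lemma 1.1.

Fix any component $E_i$ of $E$, and keep the notation of Lemma 1.2. The open substack $\mathcal U^\circ=ev^{-1}(E_i^\circ)$ satisfies
$$\dim\mathcal U^\circ\le\dim E_i+d-1\le n-1.\tag{4.1}$$

Take $u\in\mathcal U^\circ$. Let $T$ be an irreducible component, containing $u$, of the stack of one-pointed genus zero stable maps to the fibers of $\mathcal X\to B$. By deformation theory [Ko, II.1],
$$\dim T\ge n-2+b .$$
The stack $T$ is proper over $B$, and its curves have degree zero on $L$. So its image $B_T$ is a closed subset that contains $0$ and lies in the locus where $L$ is not ample. In particular $\dim B_T\le b-1$.

Near $u$, the fiber of $T$ over $0$ lies in $\mathcal U^\circ$. Hence
$$\dim_u\mathcal U^\circ\ge\dim T-\dim B_T\ge n-1.\tag{4.2}$$

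All the inequalities in (4.1) and (4.2) are therefore equalities. From (4.2), $B_T$ is a divisor. From (4.1), $E_i$ has codimension $d$, and $\dim\mathcal U_x=d-1$ for general $x$. By Lemma 1.2, $E_i$ is of Mukai type. This completes the proof of Theorem A. $\square$

## 5. Kähler cones

In this section we apply Theorem A. Let $X$ and $X'$ be symplectically deformation equivalent smooth projective varieties, and identify their cohomology. Their first Chern classes and their GW-invariants then agree [LT2, Si].

**Lemma 5.1.** *Let $f$ be a crepant contraction of $X$. If $L$ is a Kähler class on $X'$, then $f$ is invisible.*

*Proof.* A Kähler class satisfies hard Lefschetz. Moreover, $X'$ contains no curve in a class $\beta\ne0$ with $L\cdot\beta=0$. So the GW-invariants in these classes vanish. $\square$

*Proof of Theorem B.* The two open cones contain the class of the symplectic form, so they contain a common rational class $\omega$. Suppose that $\mathcal K(X')\not\subset\mathcal K(X)$. An open convex cone is the interior of its closure, so there is a rational class $\omega'\in\mathcal K(X')$ that is not nef on $X$.

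Let $L$ be the point where the segment from $\omega$ to $\omega'$ leaves $\mathcal K(X)$. It is nef and not ample on $X$. It lies in $\mathcal K(X')$, so $L^n>0$, and $L$ is big on $X$.

Since $K_X\equiv0$, the nef cone of $X$ is locally rational polyhedral inside the big cone [Ka2, Theorem 5.7]. Hence $L$ is rational. By the base point free theorem, a multiple of $L$ is the pull back of a very ample divisor under a crepant contraction $f$. By Lemma 5.1, $f$ is invisible.

By part (1) of Theorem A, $f$ has an exceptional component of Mukai type. The last statement follows by exchanging $X$ and $X'$. $\square$

When the contraction is defined by the canonical class, the two cones need not meet, and we can allow arbitrary symplectic deformations.

**Corollary 5.2.** *Let $\varepsilon=\pm1$. Assume that $\varepsilon K_X$ is nef and big but not ample, and that $X$ is symplectically deformation equivalent to a variety $X'$ with $\varepsilon K_{X'}$ ample. Then the morphism from $X$ to its canonical or anticanonical model is invisible. In particular it is semismall, the image of its exceptional locus has even codimension, and it has an exceptional component of Mukai type.*

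*Proof.* By the base point free theorem, this morphism is a crepant contraction with $L$ a positive multiple of $\varepsilon K_X$. This class is Kähler on $X'$. Now apply Lemma 5.1 and part (1) of Theorem A. $\square$
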